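\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{Transcendence of quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic relations among the genus-0 Gromov-Witten generating functions of a smooth projective variety with generically semisimple quantum cohomology. If the cohomology has dimension $N$, the two-point descendant functions generate a field of transcendence degree $N(N+1)/2$. This is the largest value allowed by the WDVV and homogeneity equations. No conjecture on Stokes matrices is used, and convergence is assumed only when the dimension is odd and $c_1^2=0$. For Fano varieties in this class, which include all flag varieties, we give an explicit transcendence basis for the structure constants. In dimension at least two, we show that the eigenvalues of the Euler field and of the handle element of such a Fano variety satisfy exactly one algebraic relation. We also answer two questions of Liu and Wang on complexity at the generic point of semisimple big quantum cohomology.
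\end{abstract}

\section{Introduction}

A commutative Frobenius algebra defines a two-dimensional topological quantum field theory, in which attaching a handle acts as multiplication by a distinguished element. Couch, Fan and Shashi \cite{CFS} built a notion of circuit complexity on this operator. For the quantum cohomology of a smooth projective variety $X$, the {\it handle element} is
\[
\Delta=\sum_{\alpha,\beta} g^{\alpha\beta}\,\gamma_\alpha*\gamma_\beta ,
\]
where $\{\gamma_\alpha\}$ is a basis of $H=H^*(X;\C)$ and $g$ is the Poincar\'e pairing. Liu and Wang \cite{LW} studied two objects attached to $\Delta$. One is the span $\mathfrak F$ of its quantum powers. The other is the set $\mathfrak S_\infty\subset\mathbb PH$ of limit points of the sequence $[\Delta^{*k}*x]$ that are not terms of the sequence, where $[x]$ is a reference state.

For the small quantum cohomology of (co)minuscule varieties and of Fano complete intersections, they found that $\mathfrak S_\infty$ is finite and that $\mathfrak F$ is often small. For instance, $\dim\mathfrak F=8$ for ${\rm Gr}(2,8)$, while $\dim H=28$. They asked how large $\mathfrak F$ is in general, and whether $\mathfrak S_\infty$ is finite whenever the quantum cohomology is semisimple. The first question has its origin in big quantum cohomology, where the genus-1 Virasoro conjecture holds once the Euler field $E$ lies in $\mathfrak F$. (A proof of the full conjecture has since been announced in \cite{LW2}.)

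Both questions concern relations among the eigenvalues of $\Delta*$, which are algebraic functions of the structure constants. Behind them is a more basic question: {\it which algebraic differential equations does the genus-0 potential $F$ satisfy?} The WDVV, unit and Euler equations hold for every $X$. In this paper we show that in the semisimple case there are essentially no others.

Collect the genus-0 two-point functions on the small phase space into a series
\[
L(z)=1+\sum_{k\ge1}L_kz^{-k},\qquad g(L_ka,b)=\langle\!\langle\tau_{k-1}(a),b\rangle\!\rangle_0 .
\]
Thus $L_1$ is the Hessian of $F$. Let $n=\dim X$, let $\mu$ act on $H^{2p}$ by $p-n/2$, and let $\rho$ be the cup product with $c_1=c_1(X)$. The series $L$ satisfies two universal sets of polynomial equations (see \cite{D2,G}):
\begin{gather}
L(-z)^*L(z)=1, \label{eq:unit}\\
z\partial_zL+[\mu,L]+z^{-1}(\U L-L\rho)=0,\qquad \U:=L_1-[\mu,L_1]+\rho. \label{eq:hom}
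\end{gather}
The adjoint is taken with respect to $g$, and $\U$ is quantum multiplication by $E$. Let $\mathcal Z$ be the affine variety of all complex solutions of \eqref{eq:unit} and \eqref{eq:hom}. Let $W_X\subset\mathcal Z$ be the subvariety defined by all polynomial relations over $\C$ among the two-point functions of $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected projective variety of dimension $n\ge1$ with generically semisimple big quantum cohomology, and let $N=\dim H^*(X)$. If $n\ge3$ is odd and $c_1^2=0$, assume also that $F$ converges. Then the entries of $L_1,L_2,\dots$ generate a field of transcendence degree $N(N+1)/2$ over $\C$, and $W_X$ is an irreducible component of $\mathcal Z$.
\end{theorem}

\noindent
This field contains all derivatives of $F$ of order at least two. The theorem applies to all flag varieties $G/P$ \cite{LLYZ}, to all smooth projective toric varieties \cite{I}, and to blow-ups of projective spaces at points \cite{Ba}. Only the subvariety $W_X$, and not the particular solution $F$, can be detected by algebraic differential equations with constant coefficients.

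For Fano varieties the answer is explicit. Take $\gamma_\alpha\in H^{2d_\alpha}$ and write $F_{\alpha\beta}$ for the second derivatives of $F$. Let $u_i$ and $\Delta_i$ be the eigenvalues of $E*$ and $\Delta*$ on the $i$-th idempotent. We always have
\begin{equation}\label{eq:sum}
\sum_{i=1}^N\Delta_i^{-1}=g(\one,\one)=0 .
\end{equation}

\begin{theorem}\label{thm:fano}
Let $X$ be a Fano variety with generically semisimple big quantum cohomology.
\begin{itemize}
\item[(i)] The functions $F_{\alpha\beta}$ with $\alpha\le\beta$ and $d_\alpha+d_\beta\ne n-1$ are algebraically independent over $\C$. The WDVV, unit and Euler equations express every derivative of $F$ of order at least three as a rational function of them.
\item[(ii)] If $n\ge2$, then $u_1,\dots,u_N,\Delta_1,\dots,\Delta_{N-1}$ are algebraically independent over $\C$.
\end{itemize}
\end{theorem}

\noindent
So \eqref{eq:sum} is the only relation among the $2N$ eigenvalues. For surfaces, all second derivatives of $F$ are independent (Corollary \ref{cor:surface}). One step in the proof of Theorem \ref{thm:main} also yields the following answer to the two questions above.

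\begin{theorem}\label{thm:handle}
Let $X$ be a smooth connected projective variety of positive dimension with generically semisimple big quantum cohomology. Up to scaling, \eqref{eq:sum} is the only $\C$-linear relation among the $\Delta_i^{-1}$. Consequently $\mathfrak F$ is the whole cohomology at the generic point. If $F$ converges, then on a dense open set of parameters $\mathfrak S_\infty$ has at most one point for every reference state.
\end{theorem}

\noindent
This is a statement about generic parameters, and it makes no claim about the small quantum locus. It shows that the deficiency of $\mathfrak F$ found in \cite{LW} disappears under deformation.

The closest earlier results concern $N=3$. There the WDVV equations reduce to a Painlev\'e VI equation \cite{D1}, and the solution attached to $\mathbb P^2$ was studied by Manin \cite{Man}. The irreducibility theory of Painlev\'e VI \cite{Wa,Maz,CL} describes the algebraic relations satisfied by such a function. We know of no earlier computation of the transcendence degree for quantum cohomology of arbitrary rank. Theorem \ref{thm:fano} can be viewed as an analogue of Mahler's theorem that Ramanujan's series $P,Q,R$ are algebraically independent \cite{Mah}.

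Our proof uses Dubrovin's description of semisimple Frobenius manifolds by Stokes data \cite{D2}. When two canonical coordinates collide, a solution becomes a meromorphic function of their difference $x$ and of a power $x^\theta$. For Painlev\'e VI such expansions go back to Jimbo \cite{J}. If $\theta\notin\Q$, an algebraic relation cannot see the dependence between $x$ and $x^\theta$, so it persists along a one-parameter deformation of the Stokes data. Passing from a Dehn twist to the whole twist flow is an idea that we take from Goldman and Xia \cite{GX}. We show that a single irrational exponent produces all deformations, provided that the Stokes matrix is connected. For a general $X$ the Stokes matrix is not known, so connectedness and the existence of an irrational exponent have to be deduced from the large radius limit and from $c_1$.

Section \ref{sec:prelim} fixes notation and recalls the theory of Stokes data. Section \ref{sec:rank2} treats rank two. Section \ref{sec:twist} gives a criterion for an invariant subvariety of $\mathcal Z$ to have maximal dimension. Theorems \ref{thm:handle}, \ref{thm:main} and \ref{thm:fano} are proved in Sections \ref{sec:handle}, \ref{sec:main} and \ref{sec:fano} respectively. The appendix contains a positivity property of Stokes matrices all of whose exponents are rational.

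\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum cohomology}\label{subsec:qh}

Choose a homogeneous rational basis $\{\gamma_\alpha\}$ of $H$. Write $t=\sum t_\alpha\gamma_\alpha=t'+t''$, where $t''$ is the component in $H^2$. By the divisor equation, $t''$ enters the quantum product only through $q^{\mathbf d}=e^{\langle t'',\mathbf d\rangle}$, where $\mathbf d$ is an effective curve class modulo torsion.

Let $\Lambda$ be the local domain of formal series over $\C$ in the $q^{\mathbf d}$ and the coordinates of $t'$. The entries of $L_k$ lie in the polynomial ring $\Lambda[t'']$ and have rational coefficients. The derivations $\partial_\alpha=\partial/\partial t_\alpha$ act by the chain rule. Let $K$ be an algebraic closure of the fraction field of $\Lambda$. {\it Generically semisimple} means that $(H\otimes K,*)\cong K^N$. This forces $H^{\rm odd}=0$.

We say that $F$ {\it converges} if it converges absolutely on a domain $\{{\rm Re}\,t''\in O,\ |t'|<\varepsilon\}$, with $O\subset H^2(X;\R)$ nonempty, open and convex. The $L_k$ are obtained by repeated integration, so they then converge too. As functions they satisfy the same polynomial relations as the formal series, and
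\begin{equation}\label{eq:period}
L(t+2\pi\ii\omega)=L(t)\,e^{2\pi\ii\omega/z}\qquad(\omega\in H^2(X;\mathbb Z)).
\end{equation}

Let $C_\alpha$ be the operator $\gamma_\alpha*$. The topological recursion relation and \eqref{eq:hom} give
\begin{equation}\label{eq:flat}
z\partial_\alpha L=C_\alpha L,\qquad \partial_\alpha\U=C_\alpha-[\mu,C_\alpha].
\end{equation}
In particular, the operator
\[
\nabla:=z\partial_z+\mu+z^{-1}\U
\]
commutes with $\partial_\alpha-z^{-1}C_\alpha$.

Let $\epsilon_1,\dots,\epsilon_N\in H\otimes K$ be the primitive idempotents, $P_i=\epsilon_i*$ the projectors, and $\partial_i$ the derivation along $\epsilon_i$. Then $\U=\sum u_iP_i$, the $\partial_i$ commute, and $\partial_iu_j=\delta_{ij}$ (see \cite[Lecture 3]{D1}). So the $u_i$ are algebraically independent, and in particular distinct. Choose $\psi_i$ with $\psi_i^2=g(\epsilon_i,\epsilon_i)$. The vectors $f_i=\epsilon_i/\psi_i$ are orthonormal, and
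\[
\psi_i=g(f_i,\one),\qquad \Delta_i=\psi_i^{-2}.
\]
Since $\mu$ is skew-adjoint, its matrix in the basis $f_i$ has zero diagonal.

\subsection{Stokes data}\label{subsec:stokes}

Here and in Sections \ref{sec:rank2} and \ref{sec:twist}, $(H,g)$ is any $N$-dimensional complex space with a nondegenerate symmetric form. The operator $\mu$ is diagonalizable and skew-adjoint, $\rho$ is self-adjoint, and $[\mu,\rho]=\rho$. A complex solution of \eqref{eq:unit} and \eqref{eq:hom} is called a {\it calibration}. Equation \eqref{eq:hom} reads
\[
(k-\ad\mu)L_k=\U L_{k-1}-L_{k-1}\rho .
\]
So $L$ is determined polynomially by finitely many of its coefficients, and it converges for $z\ne0$. The columns of $LY_0$, where $Y_0=z^{-\mu}z^{-\rho}$, are annihilated by $\nabla$.

Define a nondegenerate bilinear form on $H$ by
\[
\chi(a,b)=g\big(Y_0(e^{\pi\ii}z)a,\,Y_0(z)b\big)=g(e^{-\pi\ii\mu}e^{-\pi\ii\rho}a,\,b),
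\]
and let $B(a,b)=\chi(a,b)+\chi(b,a)$. The {\it Serre operator} $\kappa$ is defined by $\chi(a,b)=\chi(b,\kappa a)$. It is an isometry of $\chi$, and a direct computation gives
\begin{equation}\label{eq:serre}
\kappa=e^{-2\pi\ii\mu}e^{-2\pi\ii\rho},\qquad {\rm rad}\,B=\ker(1+\kappa).
\end{equation}

A basis $v=(v_1,\dots,v_N)$ is {\it semi-orthonormal} if its Gram matrix $s=(\chi(v_i,v_j))$ is upper triangular with ones on the diagonal. We call $s$ its {\it Stokes matrix}. We say that $s$ is {\it connected} if the graph with an edge for each nonzero $s_{ij}$, $i<j$, is connected.

For $a$ with $B(a,a)=2$, put $r_ab=b-B(a,b)a$. A {\it mutation} replaces two consecutive vectors $(a,b)$ by $(b,r_ba)$ or by $(r_ab,a)$. Mutations preserve semi-orthonormality and connectedness. The {\it orbit} of $v$ is its orbit under mutations and changes of sign. Let $\mathcal B$ be the set of semi-orthonormal bases (compare \cite{Bo}).

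\begin{lemma}\label{lem:B}
$\mathcal B$ is a complex manifold of dimension $N(N-1)/2$.
\end{lemma}

\begin{proof}
An infinitesimal change of basis $\xi$ changes $s$ by $\xi^Ts+s\xi$. A linear dependence among the differentials of the $N(N+1)/2$ defining equations is therefore an upper triangular matrix $A$ with $As+A^Ts^T=0$. The two summands are upper and lower triangular, and both have the same diagonal as $A$. Hence $As=0$ and $A=0$.
\end{proof}

Let $\mathcal C=\{u\in\C^N\mid {\rm Im}\,u_1>\dots>{\rm Im}\,u_N\}$, and consider the half-planes
\[
\Pi_+=\{-\pi/2\le\arg z\le\pi/2\},\qquad \Pi_-=\{\pi/2\le\arg z\le3\pi/2\}.
\]
For $(u,v)\in\mathcal C\times\mathcal B$, let $V_+$ be the matrix with columns $v_i$. Let $V_-$ have as columns the dual basis, defined by $\chi(v_i^\vee,v_j)=\delta_{ij}$. Put $U=\diag(u_i)$ and
\[
G_\pm(z)=Y_0(z)V_\pm e^{-U/z}\qquad(z\in\Pi_\pm).
\]
The jump $J=G_+^{-1}G_-$ across the imaginary axis is
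\begin{equation}\label{eq:jump}
J=e^{U/z}(s^T)^{-1}e^{-U/z}\ \text{ on }\ \ii\R_{>0},\qquad J=e^{U/z}s^{-1}e^{-U/z}\ \text{ on }\ \ii\R_{<0}.
\end{equation}
It tends to $1$ exponentially fast as $z\to0$.

The {\it Riemann-Hilbert problem} for $G_\pm$ asks for an invertible holomorphic function $L$ on $\mathbb P^1\setminus\{0\}$, with $L(\infty)=1$, such that $LG_\pm$ and their inverses are bounded as $z\to0$ in $\Pi_\pm$. By Liouville's theorem there is at most one solution. We denote it by $L(u,v)$, and we call $v$ {\it realizable} if $L(u,v)$ exists for some $u$. We will need the dependence on parameters for more general $G_\pm$.

\begin{lemma}\label{lem:param}
Let $G_\pm(z,p)$ be invertible and holomorphic near $\Pi_\pm\times\mathcal P$, where $\mathcal P$ is a connected complex manifold. Suppose that $J-1$ and $\partial_zJ$ are $O(e^{-c/|z|})$ for some $c>0$ as $z\to0$ on the imaginary axis, locally uniformly in $p$. Then the set $\Theta$ of parameters for which the problem has no solution is a closed analytic subset of $\mathcal P$. If $\Theta\ne\mathcal P$, the solution is holomorphic off $\Theta$ and meromorphic on $\mathcal P$.
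\end{lemma}

\begin{proof}
We may work locally on $\mathcal P$. Multiply $J-1$ by a cut-off function supported in $|z|<r$ and equal to $1$ for $|z|<r/2$. For small $r$ the new jump is $C^1$-close to $1$. A Neumann series in a H\"older space factors it as $\Phi_+^{-1}\Phi_-$. Here $\Phi_\pm$ are holomorphic in the open half-planes, continuous and invertible up to the boundary, and holomorphic in $p$.

The functions $G_\pm\Phi_\pm^{-1}$ glue to a holomorphic function $G$ on $0<|z|<r/2$. The problem asks that $LG$ be holomorphic and invertible at $0$. In other words, it asks for a trivialization of the bundle on $\mathbb P^1$ with transition function $G$. The assertions are now Malgrange's theorem on holomorphic families of bundles on $\mathbb P^1$ \cite{Mal}.
\end{proof}

In particular, the set where $L(u,v)$ exists is open in $\mathcal C\times\mathcal B$. For realizable $v$, the set of $u$ where it exists is connected and dense in $\mathcal C$. The next proposition collects standard facts from the theory of isomonodromic deformations; see \cite[Lecture 4]{D2} and \cite{Mal,Mi}.

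\begin{proposition}\label{prop:known}
\begin{itemize}
\item[(i)] A calibration whose operator $\U$ has eigenvalues $u\in\mathcal C$ equals $L(u,v)$ for some $v\in\mathcal B$, which is unique up to the signs of the $v_i$. Conversely, every $L(u,v)$ is such a calibration. The bounds on $LG_\pm$ hold in sectors slightly larger than $\Pi_\pm$.
\item[(ii)] $z\,\partial L(u,v)/\partial u_i=P_iL(u,v)$, where $P_i$ is the spectral projector of $\U$ for $u_i$.
\item[(iii)] If $v$ is realizable, then $L(\cdot,v)$ continues meromorphically to the universal cover of the space of $N$ distinct points in $\C$. Its continuation along a braid is $L(\cdot,v')$, where $v'$ is obtained from $v$ by the corresponding sequence of mutations.
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor:upper}
An irreducible subvariety of $\mathcal Z$ that contains a point with eigenvalues in $\mathcal C$ has dimension at most $N(N+1)/2$.
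\end{corollary}

\begin{proof}
It has a nonempty open subset contained in the holomorphic image of an open subset of $\mathcal C\times\mathcal B$.
\end{proof}

\section{Rank two}\label{sec:rank2}

\subsection{The projective line}\label{subsec:P1}

For $X=\mathbb P^1$ we have $F=\frac12t_0^2t_1+e^{t_1}$. The second derivatives $t_1,t_0,e^{t_1}$ are algebraically independent. With Corollary \ref{cor:upper}, this proves Theorem \ref{thm:main} for $n=1$. Here $\Delta_1=-\Delta_2$, so $\Delta^{*2}$ is a scalar and $\mathfrak S_\infty$ is empty.

\subsection{A model for collisions}

Let
\[
\mathcal T=\{2\cos\pi r\mid r\in\Q\}.
\]
If we write a number as $\sigma=2\sin\pi\theta$, then $\sigma\in\mathcal T$ exactly when $\theta\in\Q$. Fix $\sigma\notin\mathcal T$ and such a $\theta$. On $\C^2$ take the form with matrix $I=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, together with $\mu'=\diag(\theta,-\theta)$ and $\rho'=0$. Let $\chi'$ be the associated bilinear form. The operators $e^{\tau\mu'}$ are isometries of $\chi'$.

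\begin{lemma}\label{lem:model}
There are an entire function $T:\C\to GL_2(\C)$, with $T$ and $T^{-1}$ of exponential type, and a semi-orthonormal basis $V'_+$ with Stokes entry $\sigma$ and dual basis $V'_-$, having the following property. For $\arg x$ close to $\pi/2$, the functions
\[
M_\pm(z)=T(x/z)\,z^{-\mu'}x^{\mu'}V'_\pm\,\diag(e^{-x/z},e^{x/z})
\]
and their inverses are bounded as $z\to0$ in $\Pi_\pm$.
\end{lemma}

\begin{proof}
Since $2\theta\notin\mathbb Z$, the recursion $(k-\ad\mu')T_k=IT_{k-1}$ with $T_0=1$ has a unique solution, and $\|T_k\|\le C^k/k!$. Put $T(w)=\sum T_kw^k$. The series $T(-w)^*T(w)$ is annihilated by $w\partial_w-\ad\mu'$, so it equals $1$. Thus $T^{-1}$ also has exponential type, and $T(x/z)$ is a calibration with $\U=xI$.

Apply Proposition \ref{prop:known}(i) with $x=\ii$, and write the resulting basis as $\ii^{\mu'}V'_+$. As $M_\pm$ depends only on $z/x$, the bounds hold for $\arg x$ near $\pi/2$. If $\sigma'$ is the Stokes entry of $V'_+$, the trace of the Serre operator is $2-\sigma'^2=2\cos2\pi\theta$. So $\sigma'=\pm\sigma$, and we change the sign of one vector if necessary.
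\end{proof}

\section{Invariant subvarieties}\label{sec:twist}

For $k\ge0$, let $D_k$ be the derivation of the polynomial ring in the entries of $L_1,L_2,\dots$ given by $D_kL=z^{-1}\U^kL$. We call a closed subvariety $W\subset\mathcal Z$ {\it invariant} if its ideal is stable under all $D_k$. By \eqref{eq:flat}, $D_k$ acts on the two-point functions of $X$ as differentiation along $E^{*k}$. Hence $W_X$ is invariant.

Fix an invariant $W$. Let $\mathcal B_W$ be the set of realizable $v$ such that $L(u,v)\in W$ whenever it exists.

\begin{lemma}\label{lem:leaf}
If $L(u,v)\in W$ for one $u$, then the whole orbit of $v$ lies in $\mathcal B_W$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:known}(ii), the vector field $\sum_iu_i^k\,\partial/\partial u_i$ acts on $L(u,v)$ as $D_k$. These fields, for $0\le k<N$, form a frame. So if $f$ is in the ideal of $W$, all derivatives of $f(L(\cdot,v))$ vanish at the given point, and the function vanishes identically. Now use Proposition \ref{prop:known}(iii).
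\end{proof}

\subsection{Twists}

Let $v\in\mathcal B$, $i<j$ and $\sigma=s_{ij}$. Define an operator $\Xi$ on the plane $\langle v_i,v_j\rangle$ by
\[
\Xi v_i=\sigma v_i-2v_j,\qquad \Xi v_j=2v_i-\sigma v_j .
\]
It is an infinitesimal isometry of $\chi$, and $\Xi^2=\sigma^2-4$. The {\it $(i,j)$-twist} of $v$ is the basis $v(\tau)$ with
\begin{equation}\label{eq:twist}
v_i(\tau)=e^{\tau\Xi}v_i,\qquad v_j(\tau)=e^{\tau\Xi}v_j,\qquad v_l(\tau)=r_{v_j(\tau)}r_{v_j}v_l\quad(i<l<j),
\end{equation}
and with all other vectors unchanged. For $j=i+1$ it is clearly semi-orthonormal. In general it is obtained by moving $v_j$ to position $i+1$ by mutations, twisting there, and moving back. So $v(\tau)\in\mathcal B$ for all $\tau\in\C$.

\begin{proposition}\label{prop:twist}
Let $v\in\mathcal B_W$ and $s_{ij}\notin\mathcal T$. Then every realizable $(i,j)$-twist of $v$ lies in $\mathcal B_W$. This includes all twists with small $\tau$.
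\end{proposition}

\begin{proof}
Mutations preserve $\mathcal B_W$ and realizability, so we may assume $j=i+1$. We use the model of Lemma \ref{lem:model} with $\sigma=s_{i,i+1}$. Write $u_i=\bar u+x$ and $u_{i+1}=\bar u-x$. Let $\mathcal D$ be a small polydisc in the variables $\bar u$, $x$ and $u_l$ ($l\ne i,i+1$). We center it at a point where $x=0$ and where $u_1,\dots,u_{i-1},\bar u,u_{i+2},\dots,u_N$ have strictly decreasing imaginary parts. Let $\mathcal D'\subset\mathcal D\cap\mathcal C$ be the open part where $x\neq0$ and $\arg x$ is close to $\pi/2$.

\smallskip
Step 1. {\it We rewrite the problem so that it extends across $x=0$.}

Let $\iota_\pm:\C^2\to H$ send the basis $V'_\pm$ to the columns $i,i+1$ of $V_\pm$. Then $\iota_+$ is an isometry onto $\langle v_i,v_{i+1}\rangle$. The form $B$ is nondegenerate on this plane, so its infinitesimal isometries form a line, and $\Xi$ is a nonzero multiple of $\iota_+\mu'\iota_+^{-1}$. After rescaling $\tau$, the twist therefore replaces $\iota_+$ by $\iota_+e^{\tau\mu'}$. It replaces $\iota_-$ by $\iota_-e^{\tau\mu'}$ and leaves the other dual vectors unchanged.

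Regard $M_\pm$ as an $N\times N$ matrix by placing it in positions $i,i+1$ and the identity elsewhere. For $u\in\mathcal D'$, the Riemann-Hilbert problem for $(u,v(\tau))$ does not change if we replace $G_\pm$ by
\[
\widetilde G_\pm=G_\pm M_\pm^{-1}=Y_0(z)\,\widehat V_\pm\,D(z).
\]
Here $\widehat V_\pm$ is the constant matrix obtained from the untwisted $V_\pm$ by replacing columns $i,i+1$ with $\iota_\pm$. The matrix $D$ is block diagonal, with entries $e^{-u_l/z}$ and the $2\times2$ block
\begin{equation}\label{eq:block}
\diag(y,y^{-1})\,z^{\mu'}\,T(x/z)^{-1}e^{-\bar u/z},\qquad y=e^{\theta\tau}x^{-\theta}.
\end{equation}
We now treat $y$ as an independent variable. Then $\widetilde G_\pm$ is invertible and holomorphic on all of $\mathcal P=\mathcal D\times\C^*$, including $x=0$.

\smallskip
Step 2. {\it The new problem satisfies the hypothesis of Lemma \ref{lem:param} on $\mathcal P$.}

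For $u\in\mathcal D'$ the new jump is $\widetilde J=M_+JM_-^{-1}$. By \eqref{eq:jump}, applied both to $v(\tau)$ and to the model, the $2\times2$ diagonal block of $J$ equals $M_+^{-1}M_-$. Hence $\widetilde J$ is block triangular with identity diagonal blocks. It is lower triangular on $\ii\R_{>0}$ and upper triangular on $\ii\R_{<0}$. These are identities between holomorphic functions on an open subset of $\mathcal P$, so they hold on $\mathcal P$.

On each ray, $\widetilde J$ is a constant matrix multiplied by $D^{-1}$ on the left and by $D$ on the right, with the appropriate branches of $z^{\mu'}$. By \eqref{eq:block}, its remaining blocks and their $z$-derivatives are
\[
O\big(|z|^{-C}e^{C|x|/|z|}e^{-c/|z|}\big),
\]
locally uniformly in $y$. Here $c>0$ is a lower bound for the gaps between the imaginary parts of $\bar u$ and the $u_l$. If $\mathcal D$ is small enough, these blocks decay exponentially.

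Since $v$ is realizable, the problem is solvable at some points of $\mathcal P$. So it has a meromorphic solution $\widetilde L$ on $\mathcal P$, holomorphic off a proper analytic subset $\Theta$.

\smallskip
Step 3. {\it The values of $\widetilde L$ lie in $W$.}

Let $f$ be in the ideal of $W$. Let $\mathcal N$ be the union of $\Theta$ and the zero set of $f(\widetilde L)$, which is a closed analytic subset of $\mathcal P$. Since $v\in\mathcal B_W$, it contains the points with $u\in\mathcal D'$ and $y=x^{-\theta}$. By analytic continuation in $w=\log x$, it contains all points of $\mathcal P$ with
\[
(x,y)=(e^w,e^{-\theta w}).
\]
Fix the other coordinates. If $\theta$ is real, it is irrational, and for each $x\ne0$ we get infinitely many values of $y$ on a circle. If $\theta$ is not real, then for each $y$ we get a sequence $x=x_0e^{2\pi\ii m/\theta}$ tending to $0$. In both cases the identity theorem gives $\mathcal N=\mathcal P$. Thus $f(\widetilde L)=0$.

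If $v(\tau)$ is realizable, then $L(u,v(\tau))$ exists for some $u\in\mathcal D'$ and is a value of $\widetilde L$. Lemma \ref{lem:leaf} gives $v(\tau)\in\mathcal B_W$. The last assertion holds because realizability is an open condition.
\end{proof}

\subsection{A criterion for maximal dimension}

\begin{theorem}\label{thm:criterion}
Suppose that $\mathcal B_W$ contains a basis whose Stokes matrix is connected and has an entry $s_{ij}\notin\mathcal T$, $i<j$. Then $\dim W\ge N(N+1)/2$.
\end{theorem}

\begin{proof}
Call a pair $\{i,j\}$ {\it active} for $v$ if $B(v_i,v_j)\notin\mathcal T$. Among the bases in $\mathcal B_W$ with connected Stokes matrix, choose $v$ with the largest number of active pairs.

We claim that if $\{i,j\}$ is active and $l$ is joined to $i$ or to $j$, then $\{i,l\}$ and $\{j,l\}$ are both active. Let $i<j$ and consider the $(i,j)$-twist. By \eqref{eq:twist}, each of $B(v_i(\tau),v_l(\tau))$ and $B(v_j(\tau),v_l(\tau))$ has the form $B(e^{\tau\Xi}a,b)$, as follows:
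\begin{itemize}
\item if $l<i$ or $l>j$, then $b=v_l$, and $a$ is $v_i$ or $v_j$;
\item if $i<l<j$, then $b=r_{v_j}v_l$, and $a$ is $r_{v_j}v_i$ or $-v_j$.
\end{itemize}
In all cases $B(a,a)=2$, and $B(\cdot,b)$ is nonzero on $\langle v_i,v_j\rangle$. The eigenvalues of $\Xi$ are distinct and nonzero, so its eigenvectors are $B$-isotropic, and $a$ has a nonzero component along each of them. Hence $B(e^{\tau\Xi}a,b)$ is not constant.

Since $\mathcal T$ is countable, we can choose a small $\tau$ for which these two entries lie outside $\mathcal T$, all active pairs stay active, and all nonzero entries stay nonzero. By Proposition \ref{prop:twist}, $v(\tau)\in\mathcal B_W$. The claim follows from the choice of $v$.

Take a maximal set of indices in which every pair is active. It has at least two elements. By the claim, any index joined to this set could be added to it. Since $s$ is connected, all pairs are active.

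Now compose the $N(N-1)/2$ twists in a fixed order, with independent parameters $\tau=(\tau_{ij})$. This gives a holomorphic map $\phi$ into $\mathcal B$ with $\phi(0)=v$. Let $\xi_{ij}$ be the velocity of the $(i,j)$-twist at $v$. For $a<b$, consider the coefficient of $v_b$ in the $a$-th component of $\xi_{ij}$. By \eqref{eq:twist}, it vanishes unless $j=b$ and $i\le a$, and it equals $-2$ for $(i,j)=(a,b)$. So the $\xi_{ij}$ are linearly independent. By Lemma \ref{lem:B}, $\phi$ is a local isomorphism at $0$.

Choose $u^0$ such that $L(u^0,v)$ exists. For small $\tau$ outside a countable union of hypersurfaces, every intermediate basis is realizable and has only active pairs. Proposition \ref{prop:twist} then gives $\phi(\tau)\in\mathcal B_W$. By continuity, $L(\cdot,\cdot)$ maps a whole neighborhood of $(u^0,v)$ in $\mathcal C\times\mathcal B$ into $W$. On a small neighborhood this map is injective by Proposition \ref{prop:known}(i). So $\dim W\ge N+N(N-1)/2$.
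\end{proof}

\section{The handle element}\label{sec:handle}

We return to a connected variety $X$ with generically semisimple quantum cohomology. The next proposition is where the large radius limit enters.

\begin{proposition}\label{prop:poly}
Let $Q=\sum_{k=0}^mQ_kz^k\in\End(H)\otimes K[z]$ commute with $\nabla$. If the eigenvalues of $Q_0$ are complex numbers, then $Q_0$ is a scalar.
\end{proposition}

\begin{proof}
All matrices are written in the basis $f_i$. Suppose that a Laurent polynomial $R=R_kz^k+R_{k+1}z^{k+1}+\cdots$ commutes with $\nabla$. Then
\[
[\U,R_k]=0,\qquad kR_k+[\mu,R_k]+[\U,R_{k+1}]=0 .
\]
The first equation says that $R_k$ is diagonal. The diagonal part of the second gives $kR_k=0$. So a nonzero $R$ starts with a nonzero diagonal constant term.

In particular $Q_0=\sum c_iP_i$ with $c_i\in\C$. Now take $R=[\partial_\alpha-z^{-1}C_\alpha,Q]$, which commutes with $\nabla$. Its constant term $\partial_\alpha Q_0-[C_\alpha,Q_1]$ has diagonal entries $\partial_\alpha c_i=0$. Hence $R=0$, that is,
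\begin{equation}\label{eq:descend}
\partial_\alpha Q_k=[C_\alpha,Q_{k+1}]\qquad(0\le k\le m,\ Q_{m+1}=0).
\end{equation}

Next we show that if $h\in K$ and all $\partial_\alpha h$ lie in $\Lambda$, then $h\in\Lambda$. Order the monomials in $q$ and $t'$ by total degree, using an ample class for $q$, and break ties lexicographically. The field of Hahn series with rational exponents for this order is algebraically closed and contains $\Lambda$. So it contains a copy of $K$, and the derivations act termwise. Consider the derivations $\partial_\alpha$ with $d_\alpha=1$ and $t_\alpha\partial_\alpha$ with $d_\alpha\ne1$. Every monomial is an eigenvector of all of them, and a nonconstant monomial has some nonzero eigenvalue. Each of these derivations sends $h$ into $\Lambda$. So every monomial of $h$ is a monomial of $\Lambda$, and $h\in\Lambda$.

By descending induction in \eqref{eq:descend}, the matrix of $Q_0$ in the basis $\gamma_\alpha$ has entries in $\Lambda$. The same holds for its spectral projectors, which are polynomials in $Q_0$ over $\C$. Each of them is multiplication by an idempotent of $(H\otimes\Lambda,*)$. Modulo the maximal ideal of $\Lambda$, this ring is the ordinary cohomology ring, whose only idempotents are $0$ and $\one$. So each projector has trace $0$ or $N$, and $Q_0$ is a scalar.
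\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}]
Let $\Gamma$ be the symmetric matrix with zero diagonal such that $[\U,\Gamma]=\mu$, that is, $\mu_{ij}=(u_i-u_j)\Gamma_{ij}$ in the basis $f_i$. Differentiating $\U=\sum u_iP_i$ and comparing with \eqref{eq:flat} gives $\partial_jf_i=[\Gamma,P_j]f_i$. Pairing with $\one$, we get
\[
\partial_j\psi_i=-\Gamma_{ij}\psi_j\quad(i\ne j),\qquad\text{hence}\qquad \partial_j\psi_i^2=\partial_i\psi_j^2 .
\]

Suppose that $\sum c_j\psi_j^2=0$ with $c_j\in\C$. Put $\partial=\sum c_j\partial_j$, $C=\sum c_jP_j$ and $A=[C,\Gamma]$. Then $\partial\psi_i^2=\partial_i\sum_jc_j\psi_j^2=0$. Since $\partial$ commutes with the $\partial_j$, it follows that $\partial\Gamma_{ij}=0$. Therefore
\[
\partial\mu_{ij}=(c_i-c_j)\Gamma_{ij}=A_{ij}.
\]
On the other hand, $\mu$ is constant in the flat basis and $\partial f_i=-Af_i$, so $\partial\mu_{ij}=[A,\mu]_{ij}$. Thus $A+[\mu,A]=0$. We also have $[\U,C]=0$ and $[\U,A]=[C,\mu]$. These three identities say that $C+zA$ commutes with $\nabla$. By Proposition \ref{prop:poly}, all $c_j$ are equal. This proves the first assertion.

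It follows that the $\Delta_i$ are distinct. By the Vandermonde determinant, the powers of $\Delta=\sum\Delta_i\epsilon_i$ span $H\otimes K$.

Finally suppose that $F$ converges. If $N=2$ then $X=\mathbb P^1$, which was treated in Section \ref{subsec:P1}. If $N\ge3$, no ratio $\Delta_i/\Delta_j$ with $i\ne j$ is constant. So on a dense open set the numbers $|\Delta_i|$ are distinct and nonzero. At such a point $[\Delta^{*k}*x]$ converges to $[\epsilon_i]$, where $|\Delta_i|$ is largest among the idempotents occurring in $x$. Hence $\mathfrak S_\infty$ has at most one point.
\end{proof}

\section{The transcendence degree}\label{sec:main}

The variety $W_X$ is irreducible, its dimension is the transcendence degree in Theorem \ref{thm:main}, and its ideal is defined over $\Q$. Call a point of $W_X$ {\it generic} if every polynomial over $\Q$ that vanishes at it vanishes on $W_X$.

Since the $u_i$ are algebraically independent, the points of $W_X$ with eigenvalues in $\mathcal C$ form a nonempty open set in the classical topology. By Baire's theorem this set contains a generic point $p=L(u,v)$. If $F$ converges, we take $p$ to be the value of $L$ at a very general $t$ with $u(t)\in\mathcal C$.

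\begin{lemma}\label{lem:connected}
The Stokes matrix of $v$ is connected.
\end{lemma}

\begin{proof}
Otherwise $s$ commutes with a diagonal idempotent matrix $\Pi$ of rank $r$, where $0<r<N$. By \eqref{eq:jump}, the functions $(pG_\pm)\Pi(pG_\pm)^{-1}$ glue to a holomorphic function $Q$ on $\C^*$. It is bounded near $0$. It equals $(pY_0V_\pm)\Pi(pY_0V_\pm)^{-1}$, so it has polynomial growth at infinity and commutes with $\nabla$. Hence $Q$ is a polynomial, say of degree $m$, with $Q_0^2=Q_0$ and $\tr Q_0=r$.

These conditions on $Q_0,\dots,Q_m$ form a finite system of polynomial equations with coefficients in the field generated over $\Q$ by the entries of $\U(p)$. Since $p$ is generic, this field is isomorphic to the subfield of $K$ generated over $\Q$ by the entries of $\U$. By the Nullstellensatz the corresponding system has a solution over $K$. This contradicts Proposition \ref{prop:poly}.
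\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{subsec:P1} we may assume $n\ge2$. By Corollary \ref{cor:upper}, it suffices to show that $\dim W_X\ge N(N+1)/2$. Suppose that this fails. By Lemmas \ref{lem:leaf} and \ref{lem:connected} and Theorem \ref{thm:criterion}, every basis in the orbit of $v$ has all its Stokes entries in $\mathcal T$.

By Proposition \ref{prop:psd} in the appendix, $B$ is then positive semidefinite on the real span $H_\R$ of $v$. A unipotent isometry of a Euclidean space is trivial. So if $\nu$ is nilpotent and $e^\nu$ is an isometry of $\chi$ that preserves $H_\R$, then
\begin{equation}\label{eq:nu}
\nu H\subset{\rm rad}\,B .
\end{equation}
By \eqref{eq:serre}, $\kappa=(-1)^ne^{-2\pi\ii\rho}$. So ${\rm rad}\,B$ is zero for even $n$, and is $\ker\rho$ for odd $n$. The matrix of $\kappa$ in the basis $v$ is $s^{-1}s^T$, which is real. Applying \eqref{eq:nu} to $\kappa^2$, we find that $c_1=0$ if $n$ is even, and $c_1^2=0$ if $n$ is odd.

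In the odd case $F$ converges by hypothesis. Let $\omega$ be an integral ample class. Join $t$ to $t+2\pi\ii\omega$ by a path in the domain of convergence along which the $u_i$ stay distinct. This path defines a braid. By \eqref{eq:flat} and Proposition \ref{prop:known}(ii), the values of $L$ along it are the continuation of $L(\cdot,v)$.

The operator $e^{2\pi\ii\omega}$ is an isometry of $\chi$, and $e^{2\pi\ii\omega/z}Y_0=Y_0e^{2\pi\ii\omega}$. So by \eqref{eq:period} the calibration at the endpoint is $L(u,e^{-2\pi\ii\omega}v)$. By Proposition \ref{prop:known}, the basis $e^{-2\pi\ii\omega}v$ lies in the orbit of $v$, and hence spans $H_\R$. Now \eqref{eq:nu} gives $c_1\cup\omega=0$. Since $n\ge3$, the hard Lefschetz theorem implies $c_1=0$.

Thus $c_1=0$ in both cases. The dimension axiom then shows that $\gamma_\alpha*\gamma_\beta$ involves only classes of complex degree at least $d_\alpha+d_\beta$. So the classes of positive degree form a nonzero nilpotent ideal. This contradicts semisimplicity.
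\end{proof}

\section{Fano varieties and surfaces}\label{sec:fano}

An operator $A$ has {\it degree} $k$ if $[\mu,A]=kA$. Let $\Sym=\bigoplus_k\Sym_k$ be the space of self-adjoint operators, graded by degree. For $k\ge1$, let $\mathfrak g_k$ be the space of operators of degree $k$ with $A^*=(-1)^{k+1}A$. In particular $\mathfrak g_1=\Sym_1$. By \eqref{eq:hom}, $\U$ takes values in the affine space
\[
\mathcal A=\rho+\bigoplus_{k\ne1}\Sym_k,
\]
and for the quantum cohomology of $X$ we have
\begin{equation}\label{eq:entries}
g(\U\gamma_\alpha,\gamma_\beta)=(1-n+d_\alpha+d_\beta)F_{\alpha\beta}+g(\rho\gamma_\alpha,\gamma_\beta).
\end{equation}

\begin{lemma}\label{lem:fiber}
If two calibrations $L,L'$ have the same $\U$, then
\[
L'=L\exp\Big(\sum_{k\ge1}A_kz^{-k}\Big)\quad\text{with}\quad A_k\in\mathfrak g_k,\quad[\rho,A_k]=0 .
\]
\end{lemma}

\begin{proof}
The series $L^{-1}L'$ is annihilated by the sum of $z\partial_z+\ad\mu$ and $z^{-1}\ad\rho$. These two operators commute, the first is semisimple and the second is nilpotent. So each of them annihilates $L^{-1}L'$, and also its logarithm. Equation \eqref{eq:unit} gives the symmetry of $A_k$.
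\end{proof}

\subsection{Surfaces}

\begin{corollary}\label{cor:surface}
If $X$ is a surface with generically semisimple quantum cohomology, then all $F_{\alpha\beta}$ with $\alpha\le\beta$ are algebraically independent over $\C$.
\end{corollary}

\begin{proof}
Here $\mathfrak g_k=0$ for $k\ge2$. By Lemma \ref{lem:fiber}, the map $L\mapsto L_1$ from $W_X$ to $\Sym$ is injective. Both spaces have dimension $N(N+1)/2$.
\end{proof}

\begin{example}
Let $N_d$ be the number of rational plane curves of degree $d$ through $3d-1$ general points, and put $f(x)=\sum_{d\ge1}N_de^{dx}/(3d-1)!$. The potential of $\mathbb P^2$ is
\[
F=\tfrac12(t_0^2t_2+t_0t_1^2)+t_2^{-1}f(t_1+3\log t_2).
\]
Its six second derivatives lie in $\C(t_0,t_1,t_2,f,f',f'')$. So $f,f',f''$ are algebraically independent, and the third order equation equivalent to Kontsevich's recursion has minimal order.
\end{example}

\subsection{Fano varieties}

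\begin{proof}[Proof of Theorem \ref{thm:fano}(i)]
Since $c_1$ is ample, Theorem \ref{thm:main} applies with no assumption on convergence. By the hard Lefschetz theorem, $\rho$ and $2\mu$ belong to an $\mathfrak{sl}_2$-triple. So for $k\ge1$, $\ad\rho$ maps the operators of degree $k$ onto those of degree $k+1$. It exchanges self-adjoint and skew-adjoint operators, and hence maps $\mathfrak g_k$ onto $\mathfrak g_{k+1}$. The dimensions of the kernels add up to
\[
\sum_{k\ge1}(\dim\mathfrak g_k-\dim\mathfrak g_{k+1})=\dim\Sym_1 .
\]
By Lemma \ref{lem:fiber}, the fibers of $\U:W_X\to\mathcal A$ have at most this dimension. So the image has dimension at least $N(N+1)/2-\dim\Sym_1=\dim\mathcal A$, and is dense. By \eqref{eq:entries}, this is the asserted independence.

The vector $\one$ is cyclic for $\U$, because the $u_i$ are distinct and the $\psi_i$ are nonzero. So $C_\alpha$ is the unique polynomial in $\U$ of degree less than $N$ that sends $\one$ to $\gamma_\alpha$. Its entries, which are the third derivatives of $F$, are thus rational functions of the entries of $\U$. By \eqref{eq:flat}, the same holds for all higher derivatives.
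\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}(ii)]
On the open subset of $\Sym$ where the eigenvalues are distinct, $u_i$ and $\psi_i=g(f_i,\one)$ are algebraic functions. A tangent vector has the form $\sum a_iP_i+[\xi,\U]$ with $\xi$ skew-adjoint. It changes $u_i$ by $a_i$ and $\psi_i$ by $-g(f_i,\xi\one)$. As $\xi$ varies, $\xi\one$ runs over $\one^\perp$. So $(u,\psi)$ is a submersion to the $(2N-1)$-dimensional variety $\sum\psi_i^2=0$. The kernel of its differential is $\{[\xi,\U]\mid\xi\one=0\}$.

By part (i), it suffices to show that the restriction to $\mathcal A$ is a submersion at a general point, that is,
\begin{equation}\label{eq:transv}
\bigoplus_{k\ne1}\Sym_k+\{[\xi,\U]\mid \xi^*=-\xi,\ \xi\one=0\}=\Sym .
\end{equation}
This condition is Zariski open in $\U\in\mathcal A$, so we need only one example. Choose $\U_0\in\Sym_0$ with simple spectrum on each $H^{2p}$, and a cyclic vector $a_p\in H^{2p}$ for it. Let $\U_p$ be the cup product with $a_p$ for $2\le p\le n$, and put
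\[
\U=\U_0+\rho+\U_2+\dots+\U_n .
\]

Suppose that $A\in\Sym$ is orthogonal to the left side of \eqref{eq:transv} for the trace form. Then $A$ has degree $-1$. Taking $\xi=g(b,\cdot)a-g(a,\cdot)b$ with $a,b\in\one^\perp$, we get $g([\U,A]a,b)=0$. Hence $[\U,A]$ maps $\one^\perp=\bigoplus_{p<n}H^{2p}$ into $\C\one$. By comparing degrees, so do $[\U_0,A]$ and each $[\U_p,A]$.

Applying $[\U_p,A]$ to $\one$ gives $Aa_p=0$ for $2\le p\le n$. For $2\le p<n$ the operator $[\U_0,A]$ vanishes on $H^{2p}$. Since $a_p$ is cyclic and $H^{2n}=\C a_n$, it follows that $A$ vanishes on $H^{2p}$ for all $p\ge2$. Its restriction to $H^2$ is adjoint to its restriction to $H^{2n}$, so it vanishes as well. Thus $A=0$, and \eqref{eq:transv} holds.
\end{proof}

\appendix

\section{A property of Stokes matrices with rational exponents}

Finite braid group orbits of Stokes matrices were classified by Dubrovin and Mazzocco for $N=3$ \cite{DM}, and in general by Stefanov \cite{St}. A related positivity argument appears in \cite{Wh}. We give a short direct proof of the consequence that we need. Here $\chi$ is any bilinear form with a semi-orthonormal basis.

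\begin{proposition}\label{prop:psd}
Suppose that $s_{ij}\in\mathcal T$ for all $i<j$ and for every basis in the orbit of $v$. Then $B$ is positive semidefinite on the real span of $v$.
\end{proposition}

\begin{proof}
All these entries lie in the number field generated by the entries for $v$, and a number field contains only finitely many elements of $\mathcal T$. So only finitely many Stokes matrices occur, and their entries lie in $[-2,2]$. We work over $\R$ and use induction on $N$, the case $N\le2$ being clear.

Any subset of a basis can be moved to consecutive positions by mutations that change only the other vectors. So by induction $B$ is semidefinite on the span of any $N-1$ vectors of any basis in the orbit. Suppose that $B$ is not semidefinite. Then it is nondegenerate, for otherwise the whole space would be the sum of the radical and such a span.

Choose $v$ in its orbit so that the determinant $d\ge0$ of $B$ on $v_1,\dots,v_{N-1}$ is minimal. Let $H'$ be the span of these vectors, $\kappa'$ its Serre operator, and $c=-\kappa'$. The radical of $B|_{H'}$ is $\ker(1-c)$. Moving $v_{N-1}$ to the first position by mutations turns it into $\kappa'v_{N-1}$. Repeating this, we see that
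\begin{equation}\label{eq:cm}
(c^mv_1,\dots,c^mv_{N-1},v_N)
\end{equation}
lies in the orbit of $v$ for every $m\ge0$.

\smallskip
Case 1: $d=0$. Since $B$ is nondegenerate, the radical of $B|_{H'}$ is a line $\R\delta$, and the functional $\phi=B(\cdot,v_N)$ on $H'$ satisfies $\phi(\delta)\ne0$. By \eqref{eq:cm}, the functionals $\phi\circ c^m$ form a finite set. Their average $\bar\phi$ is $c$-invariant, and $\bar\phi(\delta)=\phi(\delta)$. Write $\bar\phi=\chi(\cdot,w)$ with $w\in H'$. Then $cw=w$, so $w\in\R\delta$. Hence $\bar\phi(\delta)$ is a multiple of $\chi(\delta,\delta)=\frac12B(\delta,\delta)=0$, a contradiction.

\smallskip
Case 2: $d>0$. Now $H'$ is Euclidean. Since $B$ is not semidefinite, the orthogonal projection of $v_N$ to $H'$ is $\lambda w$ with $B(w,w)=2$ and $\lambda>1$. Put
\[
a_m=c^mv_{N-1},\qquad h_m=\chi(a_m,w).
\]
Define $p\in H'$ by $B(p,\cdot)=\chi(a_m,\cdot)$ on $H'$. This functional is the coordinate along $a_m$ in the basis $c^mv_1,\dots,c^mv_{N-1}$. So the first $N-2$ of these vectors span $p^\perp$, and their Gram determinant for $B$ is $d\,B(p,p)$. Adjoining $v_N$ to them gives the determinant
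\[
d\,\big(2B(p,p)(1-\lambda^2)+\lambda^2h_m^2\big)=d\,\big(h_m^2-(\lambda^2-1)(2B(p,p)-h_m^2)\big)\le d\,h_m^2,
\]
by the Cauchy-Schwarz inequality. These $N-1$ vectors are the first $N-1$ vectors of a mutation of \eqref{eq:cm}. So $|h_m|\ge1$ by the minimality of $d$.

On the other hand, $\chi(w,a_{m+1})=-\chi(a_m,w)$. Therefore
\[
|h_{m+1}-h_m|=|B(a_{m+1},w)|=\lambda^{-1}|B(a_{m+1},v_N)|<2 .
\]
So all $h_m$ have the same sign, and their partial sums are unbounded. But $c$ is orthogonal and $1-c$ is invertible, so the sums $\sum_{m<M}a_m=(1-c)^{-1}(1-c^M)a_0$ are bounded. This contradiction completes the proof.
\end{proof}

\end{document}
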